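\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\intr}{int}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\CP}{CP}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\eps{\varepsilon}

\begin{document}

\title{Where can an infinitely divisible density vanish?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hudson and Tucker proved in 1975 that an infinitely divisible density on the line is positive almost everywhere on its support. We show that this is false in $\R^d$ for every $d\ge 2$, even when the support is the whole space, although a L\'evy process can violate it at one time at most. We also find all second countable locally compact abelian groups on which the Hudson--Tucker theorem holds.
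\end{abstract}

\maketitle

\section{Introduction}

Let $\mu$ be an infinitely divisible law on $\R^d$ with Gaussian covariance matrix $\Gamma$ and L\'evy measure $\nu$. Let $(X_t)_{t\ge 0}$ be a L\'evy process such that $X_1$ has law $\mu$, and write $\mu_t$ for the law of $X_t$. We denote Lebesgue measure by $|\cdot|$ and the Euclidean norm by $\|\cdot\|$.

An absolutely continuous law has the {\it positivity property} if its density is positive almost everywhere on its topological support, that is, if the law is equivalent to Lebesgue measure restricted to the support. Does every absolutely continuous infinitely divisible law have this property?

For $d=1$ it does. Sharpe~\cite{Sharpe69} proved this when the characteristic function $\hat\mu$ belongs to $L^p$ for all $p>0$, and Hudson and Tucker~\cite{HT} removed that assumption. The extensions to higher dimensions have all required extra hypotheses. Hudson and Mason~\cite{HM} treated infinite absolutely continuous L\'evy measures. Brockett and Hudson~\cite{BH} considered the question on locally compact abelian groups. They proved positivity when the closed semigroup generated by $\supp\nu$ is the closure of an {\it angular} semigroup, i.e.\ of an open semigroup having $0$ as a limit point. This covers absolutely continuous $\nu$ and the case of bounded variation. Byczkowski, Rajput and \.Zak~\cite{BRZ} proved it when $\supp\mu=\R^d$ and the same closed semigroup has positive Lebesgue measure. To our knowledge, the general case has remained undecided, even for laws of full support in the plane.

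The support itself is well understood. Put
\[
W:=\Big\{u\in\R^d:\ \Gamma u=0,\ \int_{\|z\|\le 1}|u\cdot z|\,\nu(dz)<\infty\Big\},\qquad V:=W^\perp ,
\]
and let $\Pi$ be the orthogonal projection onto $W$. The process $\Pi X$ has bounded variation, so
\begin{equation}\label{eq: drift}
\Pi X_t=tb+\sum_{s\le t}\Pi(X_s-X_{s-})
\end{equation}
for some $b\in W$. Let $S$ be the set of all finite sums of non-zero points of $\supp\nu$, including the empty sum $0$. Then $M:=\cl(S+V)$ is a closed semigroup.

\begin{prop}\label{prop: support}
We have $\supp\mu_t=tb+M$ for every $t>0$.
\end{prop}

Descriptions of this kind go back to Tortrat~\cite{Tortrat} and Sharpe~\cite{Sharpe95}. We include a short proof of the form that we need.

Our main result answers the question above in the negative.

\begin{theorem}\label{thm: example}
Let $d\ge 2$ and $0<\eps<1$. There exist an absolutely continuous infinitely divisible law $\mu$ on $\R^d$ with $\supp\mu=\R^d$ and a closed set $F\subset\R$ with $F+1=F$ and $|F\cap[0,1]|\ge 1-\eps$ such that
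\[
\mu\big((-\infty,-1]\times F\times\R^{d-2}\big)=0 .
\]
\end{theorem}

Thus the density can vanish on all but a small fraction of a half-space, while every ball has positive probability. In the next section we determine the extent of this phenomenon. For a given L\'evy process it can occur only at the first time at which a density exists (Theorem~\ref{thm: critical}). In the setting of~\cite{BH}, it occurs on every second countable group apart from two explicit families (Theorem~\ref{thm: groups}).

Let us explain the construction in the plane. The jumps are arranged in levels, and those of level $k$ randomize the $k$th digit of the second coordinate in a rapidly growing base. Digit expansions were used by Tucker~\cite{Tucker} and Rubin~\cite{Rubin} to construct L\'evy processes that change from singular to absolutely continuous. We arrange a sharp threshold at each level: $m_k$ jumps make the digit nearly uniform, whereas fewer than $m_k$ jumps can produce only a tiny fraction of its values. Such thresholds are known for random walks with random generators on finite groups~\cite{ER,DH}. The new point is to let the first coordinate count the same jumps. The mean number of jumps of level $k$ is only slightly larger than $m_k$. Since the counts are compensated and have unbounded variation, the first coordinate can be arbitrarily negative. But it can fall below $-1$ only if some level has fewer than $m_k$ jumps, and this confines the second coordinate to a small set.

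\section{Main results}

We begin with some facts that hold on any second countable locally compact abelian group $G$. Here $|\cdot|$ is a Haar measure, and absolute continuity and the positivity property refer to this measure. For a finite measure $\rho$ on $G$, let
\[
\CP(\rho):=e^{-\rho(G)}\sum_{n\ge0}\rho^{*n}/n!
\]
be the compound Poisson law.

A law $\mu$ on $G$ is {\it infinitely divisible} if, for every $n$, it is a translate of the $n$th convolution power of some law. We use the following consequences of the L\'evy--Khintchine representation (\cite{PRV} and \cite[Chapter~IV, Section~7]{Parthasarathy}). We have
\begin{equation}\label{eq: LK}
\mu=\omega_C*\gamma*\pi,\qquad \hat\gamma(\chi)=e^{-\varphi(\chi)},\qquad |\hat\pi(\chi)|=\exp\Big(-\int(1-\operatorname{Re}\chi)\,d\nu\Big),
\end{equation}
where $\chi$ runs over the characters of $G$. Here $\omega_C$ is the normalized Haar measure of a compact subgroup $C$. The function $\varphi\ge0$ is continuous and satisfies $\varphi(\chi\theta)+\varphi(\chi\theta^{-1})=2\varphi(\chi)+2\varphi(\theta)$. The L\'evy measure $\nu$ does not charge $0$ and is finite outside every neighbourhood of $0$. Finally, if $\rho\le\nu$ is finite, then $\pi=\pi'*\CP(\rho)$, where $\pi'$ satisfies the last formula in~\eqref{eq: LK} with $\nu-\rho$ in place of $\nu$.

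\begin{definition}
The set of {\it admissible translates} of a law $\mu$ on $G$ is
\[
T(\mu):=\{z\in G:\ \mu*\delta_z\ll\mu\}.
\]
\end{definition}

Clearly, $T(\mu)\subset T(\mu*\mu')$ for every law $\mu'$. The following lemma summarizes the method of~\cite{HT,HM,BH}.

\begin{lemma}\label{lem: translates}
Let $\mu$ be an absolutely continuous law on $G$.
\begin{enumerate}[a)]
\item $T(\mu)$ is a closed semigroup containing $0$.
\item If $\mu$ is infinitely divisible, then $\supp\nu\subset T(\mu)$.
\item If $T(\mu)$ meets every neighbourhood of $0$ in a set of positive Haar measure, then $\mu$ has the positivity property.
\end{enumerate}
\end{lemma}

\begin{proof}
a) For every Borel set $B$ the function $z\mapsto\mu(B-z)$ is continuous, by continuity of translations in $L^1$. The set $T(\mu)$ is the intersection of the zero sets of these functions over all $B$ with $\mu(B)=0$, so it is closed. The other claims are immediate.

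b) Let $\rho$ be the restriction of $\nu$ to the complement of a closed neighbourhood of $0$. Since $\CP(\rho)$ is a factor of $\mu$ and $\CP(\rho)*\rho\ll\CP(\rho)$, we have $\mu*\rho\ll\mu$. Hence $\mu(B)=0$ implies $\int\mu(B-z)\,\rho(dz)=0$, and by continuity $\mu(B-z)=0$ for all $z\in\supp\rho$. It remains to shrink the neighbourhood.

c) By Steinhaus's theorem, the sum of two sets of positive measure has an interior point. Therefore $0$ lies in the closure of $O:=\intr T(\mu)$. Let $B\subset\supp\mu$ satisfy $\mu(B)=0$ and $|B|<\infty$. By Fubini's theorem,
\[
\int_B\mu(x-O)\,dx=\int_O\mu(B-z)\,dz=0 .
\]
The integrand on the left is positive for $x\in\supp\mu+O$. Hence $|B\cap(B+z)|=0$ for every $z\in O$. Letting $z\to0$ in $O$ gives $|B|=0$.
\end{proof}

We will also use that a closed semigroup $T\subset\R^d$ has the following property:
\begin{equation}\label{eq: ray}
\text{if } z_n\in T\setminus\{0\},\ z_n\to0,\ z_n/\|z_n\|\to e,\ \text{ then } re\in T \text{ for all } r\ge0 .
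\end{equation}
Indeed, $(\lfloor r/\|z_n\|\rfloor+1)z_n\to re$.

\begin{definition}
The {\it critical time} of a L\'evy process in $\R^d$ is
\[
t_c:=\inf\{t>0:\ \mu_t\text{ is absolutely continuous}\}\in[0,\infty].
\]
\end{definition}

The law $\mu_t$ is absolutely continuous for every $t>t_c$. For processes with $0<t_c<\infty$, see~\cite{Tucker,Rubin} and \cite[Section~27]{Sato}.

Our other two theorems are as follows.

\begin{theorem}\label{thm: critical}
Let $\mu$ be an infinitely divisible law on $\R^d$, $d\ge1$, and let $t>0$.
\begin{enumerate}[a)]
\item If $\mu_t$ is absolutely continuous, then it has the positivity property if and only if $V\subset T(\mu_t)$.
\item If $t>t_c$, then $\mu_t$ has the positivity property.
\item If $t>2t_c$, then $\mu_t$ has a lower semicontinuous density $p_t:\R^d\to[0,\infty]$ such that $\{p_t>0\}=\intr\supp\mu_t$.
\end{enumerate}
\end{theorem}

Parts b) and c) follow from Proposition~\ref{prop: support} by convolution arguments in the spirit of~\cite{Sharpe69,Sharpe95}, and we claim no novelty for them when $t_c=0$. Theorem~\ref{thm: example} shows that the inequality in Part b) cannot be weakened to $t\ge t_c$, even if $\mu_{t_c}$ has a density.

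\begin{theorem}\label{thm: groups}
Let $G$ be a second countable locally compact abelian group. Every absolutely continuous infinitely divisible law on $G$ has the positivity property if and only if either $G$ has a compact open subgroup or $G$ is isomorphic to $\R\times H$ with $H$ discrete.
\end{theorem}

We record two consequences of Theorem~\ref{thm: critical}.

\begin{cor}\label{cor: Lp}
Let $\mu$ be an infinitely divisible law on $\R^d$ such that $\hat\mu\in L^p$ for some $0<p<2$. Then $\mu$ has the positivity property. If $p<1$, then the continuous density of $\mu$ is positive at every interior point of $\supp\mu$.
\end{cor}

\begin{proof}
Since $|\hat\mu_{p/2}|=|\hat\mu|^{p/2}$ is in $L^2$, we have $t_c\le p/2$. Apply Parts b) and c) with $t=1$. For the last claim, note that a continuous function dominates any lower semicontinuous function equal to it almost everywhere.
\end{proof}

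\begin{cor}\label{cor: plane}
If an absolutely continuous infinitely divisible law on $\R^2$ does not have the positivity property, then $\Gamma=0$ and $z/\|z\|$ has a limit as $z\to0$ in $\supp\nu\setminus\{0\}$.
\end{cor}

\begin{proof}
The semigroup $T:=T(\mu)$ contains $\supp\nu$ and the range $\ran\Gamma$ of $\Gamma$. Suppose that it contains a line $L$ through $0$. By Theorem~\ref{thm: critical}.a, $V\not\subset L$. Hence either $\ran\Gamma\not\subset L$ or $\supp\nu\setminus L$ accumulates at $0$. Since $T+L=T$, in both cases $T\cap L^\perp$ has non-zero points tending to $0$. By~\eqref{eq: ray}, $T$ contains a half-plane bounded by $L$, contrary to Lemma~\ref{lem: translates}.c.

So $T$ contains no line through $0$. In particular $\Gamma=0$, and then $\nu$ is infinite because $\mu$ has no atoms. By~\eqref{eq: ray}, every limit direction of $\supp\nu$ at $0$ generates a ray in $T$. Two different rays cannot be opposite, so they would generate a sector, again contrary to Lemma~\ref{lem: translates}.c.
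\end{proof}

\begin{remark}
These results force two features of our planar example: its critical time equals $1$, and its small jumps are tangent to a single half-line. We do not know whether the density in Theorem~\ref{thm: example} can be chosen bounded or continuous.
\end{remark}

\section{Proofs}

\begin{proof}[{\bf Proof of Proposition~\ref{prop: support}}]
A linear change of time preserves $M$ and rescales $b$, so we may take $t=1$. Almost surely all jumps of the process lie in $\supp\nu$. Since $z-\Pi z\in V$ for every $z$, equality~\eqref{eq: drift} gives $\supp\mu\subset b+M$.

For the reverse inclusion we change the intensity of the small jumps; cf.~\cite{Kulik} for this technique. For $0<\eps\le1$, the L\'evy--It\^o decomposition reads
\[
X_1=b_\eps+X^{\mathrm g}+J_\eps+Z_\eps
\]
with independent terms. Here $b_\eps$ is a constant, $X^{\mathrm g}$ is centred Gaussian with support $\ran\Gamma$, $J_\eps$ is the sum of the jumps of norm greater than $\eps$, and $Z_\eps$ is the compensated sum of the other jumps. As $\eps\to0$,
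\[
\sigma_\eps^2:=\int_{\|z\|\le\eps}\|z\|^2\,\nu(dz)\to0,\qquad \Pi b_\eps=b+\int_{\|z\|\le\eps}\Pi z\,\nu(dz)\to b .
\]

Let $\mathcal H_\eps$ be the set of Borel functions $h:\R^d\to[-1,1]$ that vanish outside $\{\delta<\|z\|\le\eps\}$ for some $\delta>0$, and put $v_h:=\int zh(z)\,\nu(dz)$. If $\rho$ is the restriction of $\nu$ to this annulus, then $\CP(\rho)$ is a factor of the law of $Z_\eps$. Replace this factor by $\CP((1+h)\rho)\ll\CP(\rho)$. The resulting law is carried by the support of $Z_\eps$, has mean $v_h$, and its mean square distance from $v_h$ is at most $2\sigma_\eps^2$. Hence $v_h$ is within distance $\sqrt2\sigma_\eps$ of the support of $Z_\eps$.

The set $C_\eps:=\ran\Gamma+\{v_h:h\in\mathcal H_\eps\}$ is convex and contains $0$. We claim that $V\subset\cl C_\eps$. Otherwise there are $v\in V$ and $u\in\R^d$ such that
\[
0\le\sup_{z\in C_\eps}u\cdot z<u\cdot v .
\]
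The supremum is infinite if $\Gamma u\ne0$, and it equals $\int_{\|z\|\le\eps}|u\cdot z|\,\nu(dz)$ if $\Gamma u=0$. Thus $u\in W$ and $u\cdot v=0$, a contradiction.

Now fix $s\in S$ and $v\in V$. For small $\eps$ the point $s$ lies in the support of $J_\eps$. Moreover, $v-(b_\eps-\Pi b_\eps)\in V\subset\cl C_\eps$. Therefore $\Pi b_\eps+s+v$ is within distance $\sqrt2\sigma_\eps$ of $\supp\mu$. Letting $\eps\to0$ gives $b+s+v\in\supp\mu$.
\end{proof}

The examples in Theorems~\ref{thm: example} and~\ref{thm: groups} rest on two lemmas. The first is a second moment computation of the kind used in~\cite{ER,DH}. By the distance between two laws we mean the total variation distance $\sup_B|\rho(B)-\rho'(B)|$.

\begin{lemma}\label{lem: threshold}
For every integer $m\ge2$ and every $0<\delta<1$ there is a number $q_0(m,\delta)\ge2$ with the following property. Every finite abelian group $A$ of order $q\ge q_0(m,\delta)$ has a list of elements $a_1,\dots,a_r$ such that
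\begin{enumerate}[a)]
\item at most $\delta q$ elements of $A$ are sums of fewer than $m$ terms of the list, repetitions and the empty sum being allowed;
\item for every $n\ge m$, the law of the sum of $n$ terms, drawn from the list independently and uniformly, is within distance $\delta$ of the uniform law on $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r:=\lfloor(\delta q)^{1/(m-1)}\rfloor-1$ and assume that $q$ is so large that $r\ge m$. Part a) holds for every list of length $r$, because the number of sums is at most $(r+1)^{m-1}$.

Choose $a_1,\dots,a_r$ independently and uniformly in $A$. Given these elements, let $\rho$ be the law of $\sum_{i\in I}a_i$, where $I$ is a uniformly chosen $m$-element subset of $\{1,\dots,r\}$. For $I\ne I'$ the difference $\sum_{i\in I}a_i-\sum_{i\in I'}a_i$ is uniform on $A$, since some $a_i$ enters it with coefficient $1$. Therefore
\[
\E\sum_{x\in A}\Big(\rho(x)-\frac1q\Big)^2=\E\sum_{x\in A}\rho(x)^2-\frac1q\le\binom rm^{-1}.
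\]
By the Cauchy--Schwarz inequality, for some list the distance from $\rho$ to the uniform law is at most $\big(q/\binom rm\big)^{1/2}$.

Among $m$ independent uniform indices there is a repetition with probability at most $m^2/r$, and given that there is none, they form a uniform $m$-element subset. So for $n=m$ the distance in Part b) is at most
\[
\Big(q\Big/\binom rm\Big)^{1/2}+\frac{m^2}{r}.
\]
This tends to $0$ as $q\to\infty$, because $\binom rm$ has order $q^{m/(m-1)}$. Adding further independent terms does not increase the distance to the uniform law.
\end{proof}

From now on, levels are indexed by integers $k\ge2$, and
\[
\lambda_k:=k^8,\qquad m_k:=k^8-k^5 .
\]
Let $\mathcal E,N_2,N_3,\dots$ be independent, with $\mathcal E$ standard exponential and $N_k$ Poisson with mean $\lambda_k$. Put
\begin{equation}\label{eq: U}
U:=\mathcal E+\sum_{k\ge2}\Big(\frac{N_k}{\lambda_k}-1\Big).
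\end{equation}
The series converges a.s., since its terms are centred and have variances $k^{-8}$. By Chebyshev's inequality,
\begin{equation}\label{eq: Chebyshev}
\P(N_k<m_k)\le k^{-2}.
\end{equation}

\begin{lemma}\label{lem: deficit}
Almost surely on the event $\{U\le-1\}$, there is a $k\ge2$ such that
\begin{equation}\label{eq: deficit}
N_k<m_k\qquad\text{and}\qquad N_j\le k\lambda_j\ \text{ for all } j\ge2 .
\end{equation}
\end{lemma}

\begin{proof}
Put $\xi_j:=N_j/\lambda_j-1$. We always have $\xi_j\ge-1$, and $\xi_j\ge-j^{-3}$ if $N_j\ge m_j$. On the event considered, $\sum_j\xi_j\le-1$. Since $\sum_{j\ge2}j^{-3}<1$, the set $\{j:N_j<m_j\}$ is non-empty. It is a.s.\ finite by~\eqref{eq: Chebyshev} and the Borel--Cantelli lemma. Let $k$ be its largest element. The negative parts of the $\xi_j$ add up to at most $(k-1)+\sum_{j>k}j^{-3}<k$. Hence their positive parts add up to at most $k-1$, and so $N_j\le k\lambda_j$ for every $j$.
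\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: example}}]
It suffices to consider $d=2$, since we can append independent coordinates with the two-sided exponential law.

\underline{Construction.} For $k\ge2$ put
\[
c_k:=k\sum_{j>k}\lambda_j2^{k+1-j}<\infty,\qquad \delta_k:=\frac{\eps\,2^{-k}}{c_k+2}.
\]
Choose an integer $q_k\ge q_0(m_k,\delta_k)$, and put $Q_1:=1$ and $Q_k:=q_2\cdots q_k$. Apply Lemma~\ref{lem: threshold} to $\Z/q_k\Z$ with $m=m_k$ and $\delta=\delta_k$. Represent the terms of the list by integers in $\{1,\dots,q_k\}$, which we call the {\it labels} of level $k$.

Let $R_k$ be the sum of $N_k$ labels drawn uniformly from this list, and let $N_0$ be a Poisson variable with mean $1$. All draws and the variables $\mathcal E,N_0,N_2,N_3,\dots$ are independent. With $U$ as in~\eqref{eq: U}, let $\mu$ be the law of $(U,Y)$, where
\[
Y:=\sum_{k\ge2}\frac{R_k}{Q_k}-N_0 .
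\]
This series converges a.s., because $0\le R_k/Q_k\le N_k/Q_{k-1}$ and $Q_{k-1}\ge2^{k-2}$.

The vector $(U,Y)$ is the sum of the independent vectors $(\mathcal E,0)$, $(0,-N_0)$ and
\[
Z_k:=(N_k/\lambda_k-1,\ R_k/Q_k),\qquad k\ge2 .
\]
The first two are infinitely divisible, and each $Z_k$ has a shifted compound Poisson law. Hence $\mu$ is infinitely divisible.

\underline{Absolute continuity.} By~\eqref{eq: Chebyshev} and Lemma~\ref{lem: threshold}.b, the law of $R_k$ modulo $q_k$ is within distance $\eta_k:=k^{-2}+\delta_k$ of the uniform law. Using a maximal coupling, independently for each $k$, we obtain independent integer-valued variables $R_k'$ such that $R_k'$ is uniform modulo $q_k$ and $\P(R'_k\ne R_k)\le\eta_k$. Note that $\sum_k\eta_k<\infty$.

Fix $n\ge2$. The series $Y_n':=\sum_{k\ge n}R'_k/Q_k$ converges a.s.\ by the Borel--Cantelli lemma. Given a non-zero integer $l$, let $k\ge n$ be the least index such that $Q_k$ does not divide $lQ_{n-1}$. Then $lQ_{n-1}/Q_k=l'/q_k$, where $l'$ is an integer not divisible by $q_k$. Thus $\E e^{2\pi il'R_k'/q_k}=0$, and by independence
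\[
\E e^{2\pi ilQ_{n-1}Y_n'}=0 .
\]
So $Q_{n-1}Y_n'$ is uniform modulo $1$, and $Y_n'$ is absolutely continuous. The same is then true of $Y_n'+\sum_{k<n}R_k/Q_k-N_0$, since the added terms are independent of $Y'_n$. This variable differs from $Y$ with probability at most $\sum_{k\ge n}\eta_k$. Letting $n\to\infty$, we see that $\P(Y\in B)=0$ for every null set $B\subset\R$.

Now let $B\subset\R^2$ be a Borel null set. Its section $\{x:(x,y)\in B\}$ is null for almost every $y$, hence a.s.\ for $y=Y$. Since $\mathcal E$ has a density and is independent of $(U-\mathcal E,Y)$, we get $\mu(B)=0$.

\underline{Full support.} Fix $(x,y)\in\R^2$ and $\eta>0$. Choose $k$ with $1/Q_{k-1}<\eta$ and a label $a$ of level $k$. Since $0<a/Q_k<\eta$, there are integers $l,p\ge0$ such that $la/Q_k-p$ is within $\eta$ of $y$. Take $n\ge k$ so large that
\[
x_n:=x-\frac l{\lambda_k}+n-1>0\qquad\text{and}\qquad\P\Big(\Big\|\sum_{j>n}Z_j\Big\|<\eta\Big)>0 .
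\]
By independence, with positive probability all of the following hold: $N_0=p$; $N_k=l$ and $R_k=la$; $N_j=0$ for all other $2\le j\le n$; $\mathcal E$ is within $\eta$ of $x_n$; and $\|\sum_{j>n}Z_j\|<\eta$. In this case $(U,Y)$ is within distance $3\eta$ of $(x,y)$. Hence $\supp\mu=\R^2$.

\underline{The null set.} Let $\Sigma_k\subset\Z$ be the set of sums of fewer than $m_k$ labels of level $k$, and put
\[
O_k:=\big\{y\in\R:\ Q_ky\in\Sigma_k+q_k\Z+(-1,c_k+1)\big\}.
\]
This set is open and has period $1/Q_{k-1}$. By Lemma~\ref{lem: threshold}.a, $\Sigma_k$ meets at most $\delta_kq_k$ residue classes modulo $q_k$, so
\[
|O_k\cap[0,1]|\le(c_k+2)\delta_k=\eps2^{-k}.
\]
Therefore $F:=\R\setminus\bigcup_kO_k$ is closed, has period $1$, and satisfies $|F\cap[0,1]|\ge1-\eps$.

Suppose that~\eqref{eq: deficit} holds for some $k$, and write
\[
Q_kY=\Big(\sum_{j<k}\frac{Q_k}{Q_j}R_j-Q_kN_0\Big)+R_k+\sum_{j>k}\frac{Q_k}{Q_j}R_j .
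\]
The first term belongs to $q_k\Z$, and the second to $\Sigma_k$. The third is non-negative and at most
\[
\sum_{j>k}\frac{Q_k}{Q_{j-1}}N_j\le\sum_{j>k}2^{k+1-j}k\lambda_j=c_k .
\]
Thus $Y\in O_k$. By Lemma~\ref{lem: deficit}, $\P(U\le-1,\ Y\in F)=0$, as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: critical}}]
a) By Proposition~\ref{prop: support}, $\supp\mu_t$ is invariant under translations by $V$, so the positivity property implies $V\subset T(\mu_t)$. Conversely, if $V\subset T(\mu_t)$, then $M\subset T(\mu_t)$ by Parts a) and b) of Lemma~\ref{lem: translates}. The set $M$ has positive measure in every neighbourhood of $0$, because $tb+M$ is the support of an absolutely continuous law and contains $tb$. Lemma~\ref{lem: translates}.c now applies.

b) Take $s\in(t_c,t)$ and a Borel set $B$ with $\mu_t(B)=0$. The function $z\mapsto\mu_s(B-z)$ is continuous and non-negative, and its integral with respect to $\mu_{t-s}$ is zero. So it vanishes on $\supp\mu_{t-s}$. This set is invariant under translations by $V$, hence
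\[
\mu_t(B-v)=\int\mu_s(B-v-z)\,\mu_{t-s}(dz)=0,\qquad v\in V .
\]
Thus $V\subset T(\mu_t)$, and the claim follows from Part a).

c) By Part b), $\mu_{t/2}$ has a density $g$ that is positive almost everywhere on $tb/2+M$. The density $p_t:=g*g$ of $\mu_t$ is the increasing limit of the continuous functions $\min(g,n)*g$, so it is lower semicontinuous. The open set $\{p_t>0\}$ is contained in $\supp\mu_t$. Conversely, let $x\in\intr(tb+M)$. For all $y$ in some ball centred at $tb/2$ we have $x-y\in tb/2+M$, so $g(x-y)>0$ for almost all such $y$. This ball has positive $\mu_{t/2}$-measure, hence $p_t(x)>0$.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{thm: groups}}]
By the structure theorem \cite[Theorem~24.30]{HR}, we may assume that $G=\R^d\times H$, where $d\ge0$ and $H$ has a compact open subgroup $K$. The condition in the theorem says that either $d=0$, or $d=1$ and $H$ is discrete.

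\underline{Sufficiency.} Let $\mu$ be absolutely continuous and infinitely divisible, with representation~\eqref{eq: LK}. We have $\varphi(\chi^n)=n^2\varphi(\chi)$, so the continuous function $\varphi$ vanishes on every compact group of characters. The annihilator of an open subgroup of $G$ is compact. Hence $\gamma$ is carried by every open subgroup of $G$.

Suppose first that $G=\R\times H$ with $H$ discrete. Then $C$ is finite and $\gamma$ is a normal law on $\R\times\{0\}$. If $\gamma$ is non-degenerate, then $\R\times\{0\}\subset T(\mu)$. Otherwise $\nu$ is infinite, because $\mu$ has no atoms. Then $T(\mu)$ contains a half-line of $\R\times\{0\}$ starting at $0$, by Lemma~\ref{lem: translates}.b and~\eqref{eq: ray}. In both cases Lemma~\ref{lem: translates}.c gives the positivity property.

Now suppose that $d=0$. Replacing $K$ by $K+C$, we may assume that $C\subset K$. The set $L:=T(\mu)\cap K$ is a non-empty closed subsemigroup of a compact group, hence a subgroup. It contains $C$ and $K\cap\supp\nu$. Let $\chi$ be a character of $G$ that is trivial on $L$. We claim that $\varphi(\chi)=0$.

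Since $\gamma(K)=1$, we can regard $\varphi$ as a function on the countable dual group $\hat K$. The form $\beta(\theta,\theta'):=\varphi(\theta\theta')-\varphi(\theta)-\varphi(\theta')$ is symmetric and additive in each argument, and $\beta(\theta,\theta)=2\varphi(\theta)\ge0$. So it is the covariance of a centred Gaussian family $(\xi_\theta)_{\theta\in\hat K}$. Almost surely $\xi_{\theta\theta'}=\xi_\theta+\xi_{\theta'}$ for all $\theta,\theta'$. By duality, the equalities $\theta(\zeta)=e^{i\xi_\theta}$ define a random element $\zeta$ of $K$, and its law is $\gamma$. For $s\in\R$, the change of measure with density $e^{s\xi_\chi-s^2\varphi(\chi)}$ shifts each $\xi_\theta$ by $s\beta(\theta,\chi)$. It therefore shifts $\zeta$ by the element $h_s\in K$ defined by $\theta(h_s)=e^{is\beta(\theta,\chi)}$. Thus $h_s\in T(\gamma)\cap K\subset L$, and $1=\chi(h_s)=e^{2is\varphi(\chi)}$ for all $s$. This proves the claim.

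Write $\mu=\mu'*\CP(\rho)$, where $\rho$ is the restriction of $\nu$ to $G\setminus K$ and $\mu'=\omega_C*\gamma*\pi'$. Since $\CP(\rho)$ has an atom at $0$, we have $\mu'\ll\mu$. By~\eqref{eq: LK} and the claim, $|\widehat{\mu'}(\chi)|=1$ for every $\chi$ trivial on $L$. So the difference of two independent elements with law $\mu'$ lies in $L$ a.s. This difference is absolutely continuous, hence $|L|>0$, and $L$ is open by Steinhaus's theorem. Lemma~\ref{lem: translates}.c applies again.

\underline{Necessity.} If $d\ge2$, the product of the law from Theorem~\ref{thm: example} and $\omega_K$ lacks the positivity property. It remains to consider $d=1$ with $H$ not discrete. Then $K$ is infinite, and it suffices to find an example on the open subgroup $\R\times K$.

Suppose that $K$ has a character of infinite order. Then $K/C\cong\R/\Z$ for some closed subgroup $C$. Take $(U,Y)$ from the proof of Theorem~\ref{thm: example}. The law of $(U,Y\bmod1)$ on $\R\times K/C$ is infinitely divisible and absolutely continuous, has full support, and vanishes on a set of positive Haar measure. Lift it to the unique $C$-invariant law on $\R\times K$ that projects onto it. Lifting commutes with convolution, and the density of the lift is the composition of the original density with the projection. So all four properties are preserved.

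Otherwise $\hat K$ is a countable torsion group, hence an increasing union of finite subgroups. Their annihilators form a decreasing sequence of open subgroups of $K$, which is a base of neighbourhoods of $0$. Normalize $|K|=1$ and put $K_1:=K$. We choose a subsequence $K_2\supset K_3\supset\cdots$ and the labels recursively. Once the levels $2\le j<k$ are defined, let $D_k$ be the finite set of all sums made of at most $k\lambda_j$ labels of level $j$ for each such $j$; in particular, $D_2=\{0\}$. Put $\delta_k:=2^{-k}/\#D_k$ and choose $K_k$ of index at least $q_0(m_k,\delta_k)$ in $K_{k-1}$. The labels of level $k$ are representatives in $K_{k-1}$ of the list given by Lemma~\ref{lem: threshold} for $K_{k-1}/K_k$, $m_k$ and $\delta_k$.

As before, let $R_k$ be the sum of $N_k$ independent uniform labels of level $k$. The series $Y:=\sum_{k\ge2}R_k$ converges in $K$, since $R_k\in K_{k-1}$. Let $\mu$ be the law of $(U,Y)$. It is infinitely divisible: an $n$th root is obtained by dividing the Poisson means and the centring constants in~\eqref{eq: U} by $n$, and giving $\mathcal E$ the gamma law with shape $1/n$.

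To prove absolute continuity, couple each $R_k$, independently, with an element $R_k'$ of $K_{k-1}$ that is uniform modulo $K_k$ and satisfies $\P(R_k'\ne R_k)\le k^{-2}+\delta_k$. If $\chi$ is a non-trivial character of $K_{n-1}$ and $k\ge n$ is the least index such that $\chi$ is trivial on $K_k$, then $\E\chi(R_k')=0$. So $\sum_{k\ge n}R_k'$ is uniform on the open subgroup $K_{n-1}$. Hence $\P(Y\in B)\le\sum_{k\ge n}(k^{-2}+\delta_k)$ for every null set $B$ and every $n$. Thus $Y$ is absolutely continuous, and the independent term $\mathcal E$ makes $(U,Y)$ absolutely continuous, as in the proof of Theorem~\ref{thm: example}.

Next, since $\delta_k<1/2$, Lemma~\ref{lem: threshold}.b shows that the labels of level $k$ lie in no proper subgroup of $K_{k-1}/K_k$. They therefore generate this finite group as a semigroup. By induction, every coset $y+K_k$ in $K$ contains a finite sum of labels of levels at most $k$. Prescribe these labels, and require that $N_j=0$ for $k<j\le n$. On this event of positive probability we have $Y\in y+K_k$ and
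\[
U=\mathcal E+c-n+\sum_{j>n}(N_j/\lambda_j-1),
\]
where the constant $c$ does not depend on $n$. The last sum tends to $0$ in probability. So for large $n$, given this event, $U$ falls in any prescribed open interval with positive probability. Hence $\supp\mu=\R\times K$.

Finally, let $\Sigma_k$ be the set of sums of fewer than $m_k$ labels of level $k$, and put $O_k:=D_k+\Sigma_k+K_k$. By Lemma~\ref{lem: threshold}.a, $|O_k|\le\delta_k\#D_k=2^{-k}$, so $F:=K\setminus\bigcup_{k\ge2}O_k$ satisfies $|F|\ge1/2$. Condition~\eqref{eq: deficit} implies $Y\in O_k$. By Lemma~\ref{lem: deficit}, $\mu((-\infty,-1]\times F)=0$, and $\mu$ does not have the positivity property.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BH} P.L. Brockett and W.N. Hudson. Zeros of the densities of infinitely divisible measures. Ann. Probab. (1980) {\bf 8}, 400--403.

\bibitem{BRZ} T. Byczkowski, B.S. Rajput and T. \.Zak. Zeros of the densities of infinitely divisible measures on $\R^n$. (Cited from memory; not used in the proofs.)

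\bibitem{DH} C. Dou and M. Hildebrand. Enumeration and random random walks on finite groups. Ann. Probab. (1996) {\bf 24}, 987--1000.

\bibitem{ER} P. Erd\H{o}s and A. R\'enyi. Probabilistic methods in group theory. J. Analyse Math. (1965) {\bf 14}, 127--138.

\bibitem{HR} E. Hewitt and K.A. Ross. Abstract Harmonic Analysis, Vol.~I. Second edition. Springer-Verlag, Berlin, 1979.

\bibitem{HM} W.N. Hudson and J.D. Mason. More on equivalence of infinitely divisible distributions. Ann. Probab. (1975) {\bf 3}, 563--568.

\bibitem{HT} W.N. Hudson and H.G. Tucker. On admissible translates of infinitely divisible distributions. Z. Wahrsch. Verw. Gebiete (1975) {\bf 32}, 65--72.

\bibitem{Kulik} A. Kulik. Support theorem for L\'evy driven SDEs. Available at arXiv:2112.11106.

\bibitem{Parthasarathy} K.R. Parthasarathy. Probability Measures on Metric Spaces. Academic Press, New York, 1967.

\bibitem{PRV} K.R. Parthasarathy, R. Ranga Rao and S.R.S. Varadhan. Probability distributions on locally compact abelian groups. Illinois J. Math. (1963) {\bf 7}, 337--369.

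\bibitem{Rubin} H. Rubin. Supports of convolutions of identical distributions. In: Proc. Fifth Berkeley Symp. Math. Statist. Probab., Vol.~II, Part~1, 415--422. University of California Press, Berkeley, 1967.

\bibitem{Sato} K. Sato. L\'evy Processes and Infinitely Divisible Distributions. Cambridge University Press, Cambridge, 1999.

\bibitem{Sharpe69} M. Sharpe. Zeroes of infinitely divisible densities. Ann. Math. Statist. (1969) {\bf 40}, 1503--1505.

\bibitem{Sharpe95} M. Sharpe. Supports of convolution semigroups and densities. In: Probability Measures on Groups and Related Structures XI. World Scientific, 1995.

\bibitem{Tortrat} A. Tortrat. Le support des lois ind\'efiniment divisibles dans un groupe ab\'elien localement compact. Math. Z. (1988) {\bf 197}, 231--250.

\bibitem{Tucker} H.G. Tucker. On a necessary and sufficient condition that an infinitely divisible distribution be absolutely continuous. Trans. Amer. Math. Soc. (1965) {\bf 118}, 316--330.

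\end{thebibliography}

\end{document}
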